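\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\co}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uU}{\underline{U}}
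\newcommand{\uV}{\underline{V}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\uf}{\underline{f}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Residues and $\A^1$-connectedness of log smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14M22}

\begin{abstract}
We give a short proof of the Chen--Zhu criterion for separable
$\A^1$-connectedness, for all log smooth varieties and in every
characteristic. A residue computation yields a rational curve in the center
along which the log tangent bundle is ample, and the lifting property that
defines log smoothness moves this curve into the interior. The proof needs
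neither stable log maps nor resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed, of any characteristic.

\subsection{$\A^1$-curves}

On an open variety, properly mapped affine lines take over much of the role of
rational curves. This point of view is developed for surfaces by Keel and
McKernan \cite{KM}, and in higher dimensions by Chen and Zhu \cite{CZ14, CZ}.

\begin{definition}\label{def:A1}
Let $\uU$ be a variety. A morphism $\A^1\to\uU$ is an \emph{$\A^1$-curve} if it
is proper (and so non-constant). We call $\uU$ \emph{separably $\A^1$-connected}
if, for some variety $\uT$, there is a morphism $F\colon\uT\times\A^1\to\uU$
whose geometric fibers over $\uT$ are $\A^1$-curves and for which
\[
F^{(2)}\colon\uT\times\A^1\times\A^1\to\uU\times\uU,\qquad
(x,a,b)\mapsto(F(x,a),F(x,b))
\]
is dominant and separable.
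\end{definition}

This property is tied to the arithmetic of integral points: see \cite{strong}
for strong approximation, and \cite{CLT} for Manin's conjecture and a
characterization in the toric case.

\subsection{Main result}

Our purpose is to reprove the following criterion. Its terms are recalled in
Section \ref{ss:centers}.

\begin{thm}[Chen--Zhu {\cite[Theorem 1.3]{CZ}}]\label{thm:main}
Suppose that a log smooth variety $X$ has a fully free center $Y$ such that
$\uY$ is proper and separably rationally connected. Then the open subset
$X^\circ\subset X$ on which the log structure is trivial is separably
$\A^1$-connected.
\end{thm}

\begin{remark}
The variety $\uX$ may be singular and need not be proper. If it is smooth with
simple normal crossings boundary, then $\uY$ is a connected component of an
intersection $\uD_1\cap\dots\cap\uD_r$ of boundary components, and meets no
other boundary component. The \emph{total contact order} of
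$g\colon\PP^1\to\uY$ is then the vector
$\co(g)=(\deg g^*\cO(\uD_i))_i\in\ZZ^r$. It is \emph{positive} if all its
entries are positive. Full freeness asks for free curves on $\uY$ whose total
contact orders lie in $\NN^r$ and span $\kk^r$.
\end{remark}

\subsection{The residue method}

Theorem \ref{thm:main} follows quickly from two independent statements. In both,
$Y$ is a center of Deligne--Faltings type of a log smooth variety $X$, $N$ is
the lattice in which total contact orders lie, and $T_X$ is the log tangent
bundle.

\begin{proposition}\label{prop:center}
Let $g_0,\dots,g_l\colon\PP^1\to\uY$ be free curves whose total contact orders
span $N\otimes\kk$, with $g_0$ very free. Then there is a morphism
$g\colon\PP^1\to\uY$ such that $\co(g)=\sum_i\co(g_i)$ and $g^*T_X$ is ample.
\end{proposition}

\begin{proposition}\label{prop:interior}
If there is a morphism $g\colon\PP^1\to\uY$ such that $\co(g)$ is positive and
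$g^*T_X$ is ample, then $X^\circ$ is separably $\A^1$-connected.
\end{proposition}

Proposition \ref{prop:center} is proved in Section \ref{sec:center}. Join the
$g_i$ into a connected curve. A log $1$-form along this curve has a constant
residue, which is orthogonal to every $\co(g_i)$ and hence zero. It follows that
the form is zero, and semicontinuity gives ampleness on a smoothing.
Proposition \ref{prop:interior} is proved in Section \ref{sec:interior} by
deforming $g$ order by order, with its domain $\PP^1$ fixed.

The plan of starting from a comb in the center, and the use of the sequence
\eqref{equ:residue}, come from \cite{CZ}. There a single deformation both
smooths the comb and moves it out of the boundary. That argument involves
\begin{enumerate}
\item a log \'etale resolution of $X$, to which the hypotheses are transferred
using the simple connectedness of $\uY$;
\item a log structure on the nodal comb, built from its minimal monoid;
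\item a description of the log normal bundle by elementary transforms;
\item the algebraic stack of stable log maps and its obstruction theory.
\end{enumerate}
We obtain ampleness while still inside $\uY$, so that no node ever has to carry
a log structure, and all four steps disappear.

The other close predecessor is the work of Hassett and Tschinkel \cite{HT} on a
smooth boundary divisor in characteristic zero. They deduce the positivity of
the Atiyah extension of one line bundle from its Chern class
\cite[Section 3]{HT}, and they deform curves lying in the divisor to curves
meeting it once \cite[Section 5]{HT}. Lemma \ref{lem:residue} is the same Chern
class computation, which goes back to Atiyah \cite{Atiyah}, for several line
bundles at once. The smoothing of free curves is due to Koll\'ar, Miyaoka and
Mori \cite{KMM}.

\subsection{Notations}

Varieties are integral, separated and of finite type over $\kk$. Log structures
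are fine and saturated, in the \'etale topology \cite{Kato}. A log scheme $X$
has underlying scheme $\uX$, log structure $\cM_X$ and characteristic sheaf
$\ocM_X=\cM_X/\cO^*$. The sheaves $\Omega_X$ and $T_X$ are logarithmic, while
$\Omega_{\uX}$ and $T_{\uX}$ are the usual ones. A non-constant morphism
$g\colon\PP^1\to\uY$ to a smooth variety is \emph{free} (resp.\ \emph{very
free}) if $g^*T_{\uY}$ is globally generated (resp.\ ample).

\section{Basic definitions}

We fix a log smooth variety $X$ of dimension $n$.

\subsection{Centers}\label{ss:centers}

The \emph{strata} of $X$ are the connected components of the loci where
$\ocM_X^{gp}$ has a given rank, with their reduced structure. The sheaf
$\ocM_X^{gp}$ is locally constant on each of them. A \emph{center} $Y$ is a
closed stratum, with the log structure pulled back from $X$. As is implicit in
\cite{CZ}, we take $Y$ in the boundary $X\smallsetminus X^\circ$; the only case
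this excludes is $Y=X=X^\circ$.

The center is \emph{of Deligne--Faltings type} if $\ocM_Y$ is a constant sheaf.
(In \cite{CZ} one asks for a map from a constant sheaf to $\ocM_Y$ which locally
lifts to a chart. Such a map is onto, so it forces the locally constant sheaf
$\ocM_Y^{gp}$, and then $\ocM_Y$, to be constant.) From now on $Y$ is of this
type. Put
\[
P=\Gamma(\uY,\ocM_Y)\neq0,\qquad M=P^{gp},\qquad N=\Hom(M,\ZZ).
\]
The group $M$ is free. We fix a basis $e_1,\dots,e_r$ and write
$m=\sum m_ie_i$ for $m\in M$. The lifts of $m$ to $\cM_Y^{gp}$ form an
$\cO^*_{\uY}$-torsor $\cT_m$, which we also regard as a line bundle.

\begin{definition}[{\cite[Section 3.2]{CZ}}]
The \emph{total contact order} of $g\colon\PP^1\to\uY$ is the element
$\co(g)\in N$ given by $\co(g)(m)=-\deg g^*\cT_m$. The center $Y$ is \emph{fully
free} if $N\otimes\kk$ is spanned by total contact orders of free curves on
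$\uY$ which are non-negative on $P$.
\end{definition}

We call $c\in N$ \emph{positive} if $c(m)>0$ for all $m\in P\smallsetminus\{0\}$.

\subsection{Log geometry near a center}\label{ss:local}

Every closed point $y\in\uY$ has an \'etale neighborhood $U\to X$ with a strict
\'etale morphism
\begin{equation}\label{equ:chart}
(\chi,x_{r+1},\dots,x_n)\colon U\to\spec\kk[P]\times\A^{n-r},\qquad x_i(y)=0,
\end{equation}
where $\chi^m\in\cM_U$ lifts $m\in P$. We recall the reason. A splitting of
$\cM_{X,y}\to P$ gives the chart $\chi$. The forms $\dlog\chi^{e_i}$ are
independent at $y$, since their residues $e_i\in M\otimes\kk$ are. Complete them
to a basis of $\Omega_X$ near $y$ by forms $dx_i$. Then \eqref{equ:chart} is
\'etale by \cite[(3.12) and (3.8)]{Kato}.

In these coordinates, $X^\circ$ is the locus where all $\chi^m$ are invertible,
and $\uY$ is cut out by the $\chi^m$ with $m\in P\smallsetminus\{0\}$. In
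particular $X^\circ$ and $\uY$ are smooth varieties. The forms
$d\chi^m=\chi^m\dlog\chi^m$ vanish in $\Omega_X|_{\uY}$, so
$\Omega_X|_{\uY}=\Omega_Y$. The above basis shows that
\begin{equation}\label{equ:residue}
0\to\Omega_{\uY}\to\Omega_X|_{\uY}\xrightarrow{\ \res\ }M\otimes\cO_{\uY}\to0
\end{equation}
is an exact sequence of vector bundles. Here $\res(\dlog s)=m$ for every local
section $s$ of $\cT_m$.

\subsection{Deformation of morphisms}\label{ss:tools}

We use three foundational facts.

\begin{enumerate}
\item[(A)] \emph{Spaces of morphisms.} Let $\uZ\to\uB$ be a flat projective
family of curves over a variety. Then $\Hom_{\uB}(\uZ,\uY\times\uB)$ is an
algebraic space locally of finite type \cite[Section 6]{Artin}, and a scheme if
$\uY$ is quasi-projective. It is smooth over $\uB$ at $[h]$ if
$H^1(h^*T_{\uY})=0$. The evaluation $\Hom(\PP^1,\uY)\to\uY$ at $0$ is smooth at
every free curve. See \cite[II.1.7 and II.3.5]{Kollar}; these two assertions are
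infinitesimal, and hold equally for algebraic spaces.

\item[(B)] \emph{Log smoothness} \cite[(3.3) and (3.9)]{Kato}. Let $Z\subset Z'$
be a strict closed immersion of log schemes whose ideal $I$ has square zero. A
log morphism $f\colon Z\to X$ extends to $Z'$ \'etale locally, and its
extensions form a torsor under $f^*T_X\otimes I$, functorially in $Z\subset Z'$.

\item[(C)] \emph{Algebraization} \cite[5.4.1]{EGA}. Let $(A,\fm)$ be a complete
noetherian local $\kk$-algebra and $\uZ$ a proper $A$-scheme. A compatible
system of morphisms $\uZ\otimes_AA/\fm^{j+1}\to\uX$, $j\geq0$, comes from a
unique morphism $\uZ\to\uX$.
\end{enumerate}

\section{Curves in the center}\label{sec:center}

\subsection{Residues along a rational curve}

Let $h\colon\uC\to\uY$ be a morphism from a connected, reduced, proper curve. By
\eqref{equ:residue}, a section of $h^*\Omega_X$ has a residue in
$H^0(M\otimes\cO_{\uC})=M\otimes\kk$.

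\begin{lemma}\label{lem:residue}
For any $g\colon\PP^1\to\uY$ and $\omega\in H^0(g^*\Omega_X)$, we have
$\langle\co(g),\res\omega\rangle=0$ in $\kk$.
\end{lemma}

\begin{proof}
Write $\res\omega=\sum a_ie_i$. Cover $\uY$ by open sets $\uV_\alpha$ on which
each $\cT_{e_i}$ has a section $s_{\alpha i}$. Over $g^{-1}(\uV_\alpha)$, the
section $\omega-\sum a_i\,g^*\dlog s_{\alpha i}$ has zero residue, so it lies in
$g^*\Omega_{\uY}$. Let $\eta_\alpha$ be its image in $\Omega_{\PP^1}$. Then
\[
\eta_\alpha-\eta_\beta=\sum a_i\dlog g^*(s_{\beta i}/s_{\alpha i}).
\]
Thus $\sum a_i\dlog[g^*\cT_{e_i}]=0$, where
$\dlog\colon\pic\PP^1\to H^1(\Omega_{\PP^1})$ is the Chern class map. This map
sends $\cO(1)$ to a non-zero class, that of $\pm dz/z$ for the coordinate $z$.
Hence $\sum a_i\deg g^*\cT_{e_i}=0$ in $\kk$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:center}}

By (A), as $g_i$ moves in a connected open neighborhood in $\Hom(\PP^1,\uY)$,
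the point $g_i(0)$ covers a dense open subset of $\uY$. Freeness and very
freeness are open conditions, and $\co$ is locally constant. So we may assume
that all $g_i(0)$ are the same point $y$.

Let $\uZ\to\A^1$ be the blow-up of $\PP^1\times\A^1$ at $l+1$ distinct points of
the fiber over $0$. Its fiber $\uC$ over $0$ is a comb with teeth
$\uC_0,\dots,\uC_l$, and its other fibers are $\PP^1$. Identify each tooth with
$\PP^1$ so that its node is $0$. Define $h\colon\uC\to\uY$ to be $g_i$ on
$\uC_i$ and constant, with value $y$, on the handle. We claim that
\begin{equation}\label{equ:vanishing}
H^0(\uC,h^*\Omega_X)=0.
\end{equation}
Let $\omega$ be a section. By Lemma \ref{lem:residue} its residue is orthogonal
to every $\co(g_i)$, so it is zero. Therefore $\omega$ is a section of
$h^*\Omega_{\uY}$. It vanishes on $\uC_0$ because $g_0$ is very free. On each
component of $\uC$, the bundle $h^*\Omega_{\uY}$ is a sum of line bundles of
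degree $\leq0$, so a section vanishing at one point vanishes on the whole
component. Since $\uC$ is connected, $\omega=0$.

Restriction to the handle gives an exact sequence
\[
0\to\bigoplus_i g_i^*T_{\uY}(-1)\to h^*T_{\uY}\to
T_{\uY,y}\otimes\cO_{\PP^1}\to0,
\]
so $H^1(h^*T_{\uY})=0$. By (A), $h$ extends to the family $\uZ$ over an \'etale
neighborhood of $0\in\A^1$. Let $g\colon\PP^1\to\uY$ be the restriction to a
general fiber. Degrees are constant in the family, so $\co(g)=\sum\co(g_i)$. By
\eqref{equ:vanishing} and semicontinuity, $H^0(g^*\Omega_X)=0$. Thus
$g^*\Omega_X$ is a sum of line bundles of negative degree, and $g^*T_X$ is
ample. \qed

\section{Construction of $\A^1$-curves}\label{sec:interior}

Until Section \ref{ss:proof}, we fix $g\colon\PP^1\to\uY$ such that $c:=\co(g)$
is positive and $E:=g^*T_X$ is ample.

\subsection{Lift to a log morphism}

Consider the power series ring
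\[
A=\kk[[\,t,\ u_{ai}\ :\ a\in\{0,1\},\ 1\leq i\leq n\,]]
\]
with maximal ideal $\fm$. The variable $t$ will move the curve out of the
boundary, and the $u_{ai}$ will move its values at the points $a=0,1$.

Let $S$ be $\spec A$ with the log structure of the divisor $\{t=0\}$. Let $W$ be
$\PP^1_A$ with the log structure of the divisor $\{t=0\}\cup\{w=0\}$, where
$w=1/z$ is the coordinate at $\infty$. Denote by $S_j\subset S$ and
$W_j\subset W$ the strict closed subschemes defined by $\fm^{j+1}$, and by
$\sigma_a\colon S\to W$ the section $z=a$.

We first lift $g$ to a log morphism $f_0\colon W_0\to X$. Since $g^*\cT_{e_i}$
has degree $-c(e_i)$, this torsor has a section $s_i$ over $\A^1$ such that
$w^{c(e_i)}s_i$ extends to a section $s_i'$ over $\PP^1\smallsetminus\{0\}$.
Over $\A^1$, a local section of $g^*\cM_X$ is uniquely of the form
$v\prod s_i^{m_i}$ with $v\in\cO^*$ and $m\in P$, and similarly over
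$\PP^1\smallsetminus\{0\}$. Define $f_0^\flat\colon g^*\cM_X\to\cM_{W_0}$ by
\begin{equation}\label{equ:lift}
v\prod s_i^{m_i}\mapsto v\,t^{c(m)},\qquad
v\prod(s'_i)^{m_i}\mapsto v\,(tw)^{c(m)}.
\end{equation}
The two formulas agree on the overlap. They commute with the structure maps to
$\cO_{\PP^1}$: for $m\neq0$ both sides map to zero, because $g$ lands in $\uY$
and $c(m)>0$. This defines $f_0$.

Next we prescribe the motion of the two points. For $a=0,1$, choose coordinates
\eqref{equ:chart} at $g(a)$. By \eqref{equ:lift}, the morphism
$f_0\circ\sigma_a\colon S_0\to X$ pulls $\chi^m$ back to $\lambda_a(m)t^{c(m)}$
for a homomorphism $\lambda_a\colon P\to\kk^*$. As \eqref{equ:chart} is strict
\'etale and $A$ is complete, $f_0\circ\sigma_a$ extends to a log morphism
$\gamma_a\colon S\to X$ given by
\begin{equation}\label{equ:arcs}
\chi^m\mapsto\lambda_a(m)\,t^{c(m)}\prod_{i\leq r}(1+u_{ai})^{m_i},\qquad
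x_i\mapsto u_{ai}\quad(i>r).
\end{equation}

\subsection{Deformation into the interior}

\begin{lemma}\label{lem:deform}
There is a morphism $\uf\colon\PP^1_A\to\uX$ which agrees with $\gamma_a$ along
$z=a$ for $a=0,1$, and satisfies $\uf^{-1}(X^\circ)=\A^1_{A[1/t]}$.
\end{lemma}

\begin{proof}
We construct compatible log morphisms $f_j\colon W_j\to X$ with
$f_j\circ\sigma_a=\gamma_a$ on $S_j$, starting from $f_0$. Suppose $f_j$ is
given, and put $I=\fm^{j+1}/\fm^{j+2}$. By (B), the local extensions of $f_j$ to
$W_{j+1}$ form a torsor under $E\otimes_\kk I$. Since $H^1(E)=0$, there is a
global extension. Along $\sigma_a$ it differs from $\gamma_a$ by an element of
$E|_a\otimes_\kk I$, again by (B). Since $E$ is ample, the map
$H^0(E)\to E|_0\oplus E|_1$ is onto. Correcting the extension by a global
section of $E\otimes_\kk I$, we obtain $f_{j+1}$.

By (C), the underlying morphisms of the $f_j$ come from a morphism
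$\uf\colon\PP^1_A\to\uX$, and $\uf$ agrees with $\gamma_a$ along $z=a$.

It remains to find $\uf^{-1}(X^\circ)$. Let $p$ be a closed point of $\PP^1_A$;
it lies in the closed fiber. Let $R$ be the strict henselization of $\PP^1_A$ at
$p$, and choose coordinates \eqref{equ:chart} at $g(p)$. Put $\tau=tw$ if
$p=\infty$, and $\tau=t$ otherwise. All the $W_j$ have the same characteristic
sheaf. So \eqref{equ:lift} shows that, for $m\in P$, the sections
$f_j^\flat(\chi^m)$ and $\tau^{c(m)}$ differ by a unit at $p$. Hence
\[
(\uf^*\chi^m)+\fm^{j+1}R=(\tau^{c(m)})+\fm^{j+1}R\qquad\text{for all }j.
\]
By Krull's intersection theorem, $(\uf^*\chi^m)=(\tau^{c(m)})$ as ideals of $R$.
Since $P\neq0$ and $c$ is positive, the preimage of $X^\circ$ in $\spec R$ is
$\{\tau\neq0\}$. Every point of $\PP^1_A$ specializes to a closed point, so the
schemes $\spec R$ cover $\PP^1_A$. The lemma follows.
\end{proof}

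\subsection{Proof of Proposition \ref{prop:interior}}

Let $K$ be the fraction field of $A$. Lemma \ref{lem:deform} gives a morphism
$\PP^1_K\to\uX$ under which the preimage of $X^\circ$ is $\A^1_K$. Spread it out
over a finitely generated $\kk$-subalgebra of $K$. We get a variety $\uT$, which
we may shrink to be smooth, and a morphism
\[
F\colon\uT\times\PP^1\to\uX\qquad\text{with}\qquad
F^{-1}(X^\circ)=\uT\times\A^1.
\]
Each geometric fiber $\A^1\to X^\circ$ is a base change of the proper morphism
$\PP^1\to\uX$, so it is an $\A^1$-curve.

Let $\ev\colon\uT\to X^\circ\times X^\circ$ be the evaluation at $0$ and $1$.
Its composition with $\spec K\to\uT$ is $\gamma=(\gamma_0,\gamma_1)$. By
\eqref{equ:arcs}, the composite
\[
\gamma^*\Omega_{X^\circ\times X^\circ}\xrightarrow{\ \ev^*\ }
\Omega_{\uT}\otimes K\to\Omega_{K/\kk}
\]
takes the basis given by $\dlog\chi^{e_i}$ and $dx_i$ on the two factors to the
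$2n$ forms
\[
c(e_i)\frac{dt}{t}+\frac{du_{ai}}{1+u_{ai}}\quad(i\leq r),\qquad
du_{ai}\quad(i>r).
\]
Pairing these with the derivations $\partial/\partial u_{ai}$ of $K$ gives an
invertible diagonal matrix. So $\ev^*$ is injective at the generic point of
$\uT$, and the differential of $\ev$ is generically surjective. Now $\ev$ is the
restriction of $F^{(2)}$ to $\uT\times\{0\}\times\{1\}$. Hence
$F^{(2)}\colon\uT\times\A^1\times\A^1\to X^\circ\times X^\circ$ is smooth at
some point, and is therefore dominant and separable. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

The smooth, proper, separably rationally connected variety $\uY$ carries a very
free curve $g_0$ \cite[IV.3.7]{Kollar}. Full freeness provides free curves
$g_1,\dots,g_l$ whose total contact orders are non-negative on $P$ and span
$N\otimes\kk$. Some $r\times r$ minor of these integer vectors is non-zero in
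$\kk$, hence in $\ZZ$. So no non-zero $m\in P$ is killed by all of them, and
$\sum_{i\geq1}\co(g_i)$ is positive. Since $P$ is finitely generated,
\[
\co(g_0)+d\sum_{i\geq1}\co(g_i)
\]
is positive for a large integer $d$. Apply Proposition \ref{prop:center} to
$g_0$ together with $d$ copies of each of $g_1,\dots,g_l$, and then apply
Proposition \ref{prop:interior} to the resulting curve. \qed

\begin{remark}
The argument proves slightly more. One may drop the properness of $\uY$ as long
as $\uY$ contains a very free curve. The spanning vectors
$\co(g_1),\dots,\co(g_l)$ need not be non-negative on $P$ individually; it is
enough that their sum is positive.
\end{remark}

\begin{thebibliography}{KMM92}

\bibitem[Art69]{Artin}
M.~Artin, \emph{Algebraization of formal moduli: I}, Global Analysis (Papers in
Honor of K.~Kodaira), Univ. Tokyo Press, 1969, pp.~21--71.

\bibitem[Ati57]{Atiyah}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer.
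Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[CLT26]{CLT}
Q.~Chen, B.~Lehmann, and S.~Tanimoto, \emph{Manin's conjecture for semi-integral
curves and $\A^1$-connectedness}, arXiv:2605.19898.

\bibitem[CZ14]{CZ14}
Q.~Chen and Y.~Zhu, \emph{Very free curves on Fano complete intersections},
Algebr. Geom. \textbf{1} (2014), 558--572.

\bibitem[CZ18]{strong}
Q.~Chen and Y.~Zhu, \emph{Strong approximation over function fields},
J. Algebraic Geom. \textbf{27} (2018), 703--725.

\bibitem[CZ19]{CZ}
Q.~Chen and Y.~Zhu, \emph{$\A^1$-curves on log smooth varieties}, J. Reine
Angew. Math. \textbf{756} (2019), 1--35; arXiv:1407.5476.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III,
premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HT08]{HT}
B.~Hassett and Y.~Tschinkel, \emph{Log Fano varieties over function fields of
curves}, Invent. Math. \textbf{173} (2008), 7--21; arXiv:0705.2714.

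\bibitem[Kat89]{Kato}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic Analysis,
Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989, pp.~191--224.

\bibitem[KM99]{KM}
S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces},
Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rationally connected varieties},
J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math.
Grenzgeb. (3), vol.~32, Springer, 1996.

\end{thebibliography}

\end{document}
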